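\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Rem}[Def]{Remark}

\newcommand\bbC{\mathbb{C}}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbQ{\mathbb{Q}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\bbT{\mathbb{T}}
\newcommand\tr{\mathrm{tr}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\kb[2]{|#1\rangle\langle #2|}

\title{Rigidity of Projective 2-Designs and of Equiangular Tight Frames with $d^2-d+1$ Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $d$ there are only finitely many equiangular tight frames of $d^2-d+1$ vectors in $\bbC^d$ up to unitary equivalence, and that all of them are infinitesimally rigid. No symmetry is assumed. The result is deduced from a rigidity theorem for arbitrary weighted complex projective 2-designs. Such a design is determined by its angles, up to finitely many possibilities, if it contains a tight frame of fewer than $2d$ vectors, or if $d \equiv 1,2 \pmod 4$, or if its angles fail a certain subset sum condition. We also obtain finiteness, in every dimension, for pairs of mutually unbiased equiangular tight frames with $d^2+1$ vectors in total, and for projective toric 2-designs with $d^2-d+1$ points.
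\end{abstract}

{\footnotesize
\tableofcontents
}

\section{Introduction} \label{sect:intro}

An equiangular tight frame (ETF) is a system of $n$ lines in $\bbC^d$ which attains the Welch bound, so that the lines are as far apart as possible. Such systems arise as optimal codes, as symmetric quantum measurements and in combinatorial design theory (see e.g. \cite{SH, Z, FM}). Over the reals there are only finitely many ETFs of each size, since only the signs in the Gram matrix are left to choose. Over the complex numbers the signs become phases, and continuous families do occur. There is a one-parameter family of nine lines in $\bbC^3$ \cite{Z}, and there are families in infinitely many other dimensions \cite{GT}. The first question in classifying the ETFs of a given size is therefore whether they have moduli.

We answer this question for $n=d^2-d+1$. An ETF has at most $d^2$ vectors, and Fickus, Jasper and Mixon \cite{FJM} showed that none has $d^2-d+1<n<d^2$, so ours is the second largest size that can occur. Examples are obtained from Singer difference sets whenever $d-1$ is a prime power \cite{Si, XZG}. We show that for every $d$ there are only finitely many ETFs of this size, whether or not they come from difference sets, and that none of them can be deformed even to first order.

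The ETFs in $\bbC^3$ were classified by Sz\"oll\H{o}si \cite{Sz} using computer algebra. The general problem of deciding whether a tight frame or a design with prescribed angles is isolated was studied by Bruzda, Goyeneche and \.{Z}yczkowski \cite{BGZ}. They linearised the equations, called the dimension of the space of non-trivial solutions the restricted defect, and computed it for a number of known configurations of small size. That method needs the configuration as input and treats one case at a time. We are not aware of an earlier finiteness theorem for the ETFs with $d^2-d+1$ vectors in any dimension $d \geq 4$.

Our proof goes through weighted projective 2-designs \cite{Sc, RS}. Bodmann and Haas \cite{BH} observed that a Singer ETF becomes such a design when the standard basis is adjoined, and a basis with this property exists for any ETF of the same size. We therefore study the angle-preserving deformations of an arbitrary weighted 2-design. A first order deformation is encoded in an operator $\kappa$ on $\bbC^d \otimes \bbC^d$, and two evaluations of $\tr(\kappa^2)$ turn out to have opposite signs. The argument is in the spirit of the Bochner-type vanishing theorems used to prove rigidity in geometry \cite{CV}. Regarding the lines as a Euclidean configuration in the space of Hermitian matrices is standard (see e.g. \cite{Sc, AFF}), and the language of flexes is borrowed from the theory of bar frameworks \cite{AR}.

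Two neighbouring problems are not settled here. We do not determine for which $d$ an ETF with $d^2-d+1$ vectors exists. Nor do we decide whether $d=3$ is the only dimension with a continuous family of $d^2$ equiangular lines (see Remark \ref{rem:open}).

Section \ref{sect:calculus} sets up designs and their flexes. First order deformations are analysed in Section \ref{sect:first} and second order deformations in Section \ref{sect:second}, which ends with the rigidity theorem for designs, Theorem \ref{thm:designs}. In Section \ref{sect:etf} we turn to ETFs. Pairs of mutually unbiased ETFs are treated in Theorem \ref{thm:pairs}, and the main result is Theorem \ref{thm:main}. Section \ref{sect:toric} gives an application to the projective toric designs of \cite{IMEG}.

\section{Tensor calculus for projective 2-designs} \label{sect:calculus}

\subsection{Designs and relations}

Throughout $d \geq 2$, $V=\bbC^d$, and $M_d$ is the algebra of operators on $V$. Inner products are conjugate linear in the first variable, and operators carry the Hilbert-Schmidt norm. Let $F$ be the flip on $V \otimes V$, let $S=(1+F)/2$ be the projection onto $\mathrm{Sym}^2 V$, and let $\tr_2$ be the partial trace over the second factor. For $x,y \in V$ we write
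$$x^2 = x \otimes x, \qquad x \vee y = x \otimes y + y \otimes x, \qquad x \wedge y = x \otimes y - y \otimes x.$$

A \emph{configuration} is a finite family $(\psi_p)$ of unit vectors in $V$. Its projections are $\Pi_p=\kb{\psi_p}{\psi_p}$ and its \emph{overlaps} are $a_{pq}=\tr(\Pi_p\Pi_q)=|\ip{\psi_p}{\psi_q}|^2$. Two configurations with the same index set are \emph{equivalent} if a single unitary conjugates each projection of the first to the corresponding projection of the second. A \emph{relation} is an identity
\begin{equation} \label{eqn:relation}
\sum_p c_p \Pi_p = \beta 1, \qquad c_p, \beta \in \bbR.
\end{equation}

\begin{Def}
A configuration is a {\bf design} (a weighted complex projective 2-design) if there are weights $w_p>0$ such that
\begin{equation} \label{eqn:design}
\sum_p w_p \, \Pi_p \otimes \Pi_p = 1+F = 2S.
\end{equation}
A configuration is {\bf rigid} if there are only finitely many equivalence classes of configurations in $V$ with the same overlaps.
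\end{Def}

Operators $T$ on $V \otimes V$ correspond bijectively to linear maps $B \mapsto \tr_2(T(1 \otimes B))$ on $M_d$. Since $\tr_2(F(A \otimes B))=BA$, equation \eqref{eqn:design} is equivalent to
\begin{equation} \label{eqn:reproduce}
\sum_p w_p \, \tr(\Pi_p B) \, \Pi_p = B + \tr(B) 1, \qquad B \in M_d.
\end{equation}
Hence the projections of a design span $M_d$, and
$$\sum_p w_p \Pi_p = (d+1) 1, \qquad \sum_p w_p = d(d+1).$$
In each of \eqref{eqn:relation} and \eqref{eqn:design}, the squared norm of the difference of the two sides is a function of $d$, the coefficients and the overlaps. Thus configurations with the same overlaps satisfy the same relations, and if one is a design then so is the other, with the same weights.

\begin{Lemma} \label{lemma:bessel}
Let $(\psi_p)$ be a design and let $Z_p \in M_d$. Then
$$\Big\| \sum_p w_p \, Z_p \otimes \Pi_p \Big\|^2 \leq \sum_p w_p \|Z_p\|^2 + \frac{1}{d+1} \Big\| \sum_p w_p Z_p \Big\|^2,$$
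with equality if and only if there is a linear map $L$ on $M_d$ with $L(\Pi_p)=Z_p$ for all $p$.
\end{Lemma}

\begin{proof}
Take an orthonormal basis $b_0=d^{-1/2}1, b_1, \ldots, b_{d^2-1}$ of $M_d$ consisting of Hermitian matrices. Put $f_k(p)=\tr(b_k\Pi_p)$ and $\widehat{Z}_k=\sum_p w_p f_k(p) Z_p$, so that the left side of the inequality is $\sum_k \|\widehat{Z}_k\|^2$. By \eqref{eqn:reproduce} the functions $f_k$ are orthogonal for the weights $w_p$, with $\|f_0\|^2=d+1$ and $\|f_k\|^2=1$ for $k \geq 1$. Bessel's inequality gives
$$\frac{1}{d+1}\|\widehat{Z}_0\|^2 + \sum_{k \geq 1} \|\widehat{Z}_k\|^2 \leq \sum_p w_p \|Z_p\|^2.$$
Equality holds exactly when each matrix entry of $p \mapsto Z_p$ is in the span of the $f_k$, that is, when $L$ exists. Now add $\frac{d}{d+1}\|\widehat{Z}_0\|^2 = \frac{1}{d+1}\|\sum_p w_p Z_p\|^2$ to both sides.
\end{proof}

\subsection{Flexes} \label{sect:flexes}

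Given a configuration and vectors $\xi_p \perp \psi_p$, we set
$$X_p=\kb{\xi_p}{\psi_p}, \qquad \dot\Pi_p = X_p+X_p^{\ast}, \qquad \Xi_p=\kb{\xi_p}{\xi_p}.$$
The matrices $\dot\Pi_p$ which arise in this way are the tangent vectors at $\Pi_p$ to the manifold of rank one projections, and $X_p=\dot\Pi_p\Pi_p$.

\begin{Def}
The family $(\xi_p)$ is a {\bf flex} of $(\psi_p)$ if
\begin{align}
\tr(\dot\Pi_p\Pi_q)+\tr(\Pi_p\dot\Pi_q) &= 0 \quad \text{for all } p,q, \label{eqn:flex-1} \\
\ip{\xi_p}{\psi_q}+\ip{\psi_p}{\xi_q} &= 0 \quad \text{whenever } \psi_p \perp \psi_q. \label{eqn:flex-2}
\end{align}
It is {\bf trivial} if there is a skew-Hermitian $h$ with $\dot\Pi_p=[h,\Pi_p]$, or equivalently $\xi_p=(1-\Pi_p)h\psi_p$, for all $p$. A flex of a design is {\bf normalised} if $\sum_p w_p X_p=0$.
\end{Def}

The flexes form a real vector space, and every skew-Hermitian $h$ does define a flex.

\begin{Lemma} \label{lemma:D}
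Let $(\xi_p)$ be a flex of a design. There is a linear map $D$ on $M_d$ with $D(\Pi_p)=\dot\Pi_p$. It satisfies $D(1)=0$, and it is skew in the sense that $\tr(A \, D(B))=-\tr(D(A) B)$. The matrix $Y=\sum_p w_p X_p$ is skew-Hermitian, and subtracting the trivial flex defined by $h=Y/d$ leaves a normalised flex.
\end{Lemma}

\begin{proof}
If $\sum_p c_p\Pi_p=0$, then by \eqref{eqn:flex-1} the matrix $\sum_p c_p\dot\Pi_p$ is orthogonal to every $\Pi_q$, and so is zero. Thus $D$ is well defined, and it is skew by \eqref{eqn:flex-1}. Since $\tr(D(1)\Pi_q)=-\tr(\dot\Pi_q)=0$ for all $q$, we have $D(1)=0$. It follows that $Y+Y^{\ast}=(d+1)D(1)=0$. Also $\tr(Y)=0$. For the trivial flex defined by a traceless $h$, equation \eqref{eqn:reproduce} gives
$$\sum_p w_p \big( h\Pi_p-\tr(h\Pi_p)\Pi_p \big)=(d+1)h-h=dh,$$
which proves the last assertion.
\end{proof}

\begin{Lemma} \label{lemma:curve}
Suppose that a configuration is not rigid. Then there is a smooth family $(\psi_p(t))$ of configurations with the same overlaps, for $t$ in an open interval, such that $\xi_p=\psi_p'$ is a non-trivial flex for every $t$. In the case of a design these flexes may be taken to be normalised.
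\end{Lemma}

\begin{proof}
The families of rank one projections with the given overlaps form a real algebraic set, which is a finite union of connected smooth submanifolds \cite[Chapter 9]{BCR}. One of these meets more than one orbit of $U(d)$. Invariant polynomials separate the orbits of a compact group, so some invariant polynomial is not constant on this submanifold. Hence there is a smooth curve $(\Pi_p(t))$ along which the polynomial has nowhere vanishing derivative. The velocity of the curve is then never of the form $([h,\Pi_p])$. Choose smooth unit vectors $\psi_p(t)$ in the ranges of the $\Pi_p(t)$, adjusting phases so that $\psi_p' \perp \psi_p$. Differentiating $\tr(\Pi_p\Pi_q)=a_{pq}$, and $\ip{\psi_p}{\psi_q}=0$ where $a_{pq}=0$, shows that $(\psi_p')$ is a flex.

For a design, let $g(t)$ be a unitary solution of $g'=-gY/d$, with $Y=Y(t)$ as in Lemma \ref{lemma:D}. The curve $g\Pi_pg^{\ast}$ has velocity $g(\dot\Pi_p-[Y/d,\Pi_p])g^{\ast}$, which is non-trivial and normalised. We lift this curve to unit vectors as before.
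\end{proof}

\section{First order deformations of a design} \label{sect:first}

In this section $(\xi_p)$ is a normalised flex of a design. We attach to it the operator
$$\kappa = \sum_p w_p \, X_p \otimes \Pi_p = \sum_p w_p \, \kb{\xi_p \otimes \psi_p}{\psi_p^2}.$$
Clearly $\kappa F=\kappa$, that is, $\kappa S = \kappa$.

\begin{Prop} \label{prop:vanishing}
We have $F\kappa=-\kappa$. Moreover there is a linear map $K$ on $M_d$ with $K(\Pi_p)=X_p$ for all $p$ and $K(1)=0$.
\end{Prop}

\begin{proof}
Write $X_p=(\dot\Pi_p+iZ_p)/2$ with $Z_p$ Hermitian. Then $\|\dot\Pi_p\|^2=\|Z_p\|^2=2\|\xi_p\|^2$, and $\sum_p w_p\dot\Pi_p=\sum_p w_pZ_p=0$ because the flex is normalised. Accordingly $\kappa=(\kappa_1+i\kappa_2)/2$, where
$$\kappa_1=\sum_p w_p \, \dot\Pi_p \otimes \Pi_p, \qquad \kappa_2=\sum_p w_p \, Z_p \otimes \Pi_p$$
are Hermitian. Since $\dot\Pi_p=D(\Pi_p)$, Lemma \ref{lemma:bessel} gives
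\begin{equation} \label{eqn:compare}
\|\kappa_2\|^2 \leq \sum_p w_p\|Z_p\|^2 = \sum_p w_p\|\dot\Pi_p\|^2 = \|\kappa_1\|^2.
\end{equation}
Therefore $\mathrm{Re}\,\tr(\kappa^2)=(\|\kappa_1\|^2-\|\kappa_2\|^2)/4 \geq 0$.

We now evaluate $\tr(\kappa^2)$ in a second way. By \eqref{eqn:reproduce} and $D(1)=0$ we have $\tr(\kappa_1(A \otimes B))=\tr(A\,D(B))$. As $D$ is skew this means that $F\kappa_1F=-\kappa_1$, and so $S\kappa_1S=0$. Put $\sigma=S\kappa=S\kappa S$. Then $\sigma+\sigma^{\ast}=S\kappa_1S=0$, and
$$\tr(\kappa^2)=\tr(\kappa S\kappa S)=\tr(\sigma^2)=-\|\sigma\|^2 \leq 0.$$

It follows that $\sigma=0$, which is the first assertion, and that equality holds in \eqref{eqn:compare}. By Lemma \ref{lemma:bessel}, $Z_p$ is a linear function of $\Pi_p$, and hence so is $X_p$. Finally $(d+1)K(1)=\sum_p w_pX_p=0$.
\end{proof}

From \eqref{eqn:reproduce} and the case of equality in Lemma \ref{lemma:bessel} we now have
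\begin{equation} \label{eqn:K}
\tr(\kappa(A \otimes B))=\tr(A\,K(B)), \qquad \|\kappa\|^2=\sum_p w_p\|\xi_p\|^2.
\end{equation}

\begin{Lemma} \label{lemma:pointwise}
For all $p,q$ and all $x,y \in V$,
\begin{align}
|\ip{\psi_p}{\xi_q}| &= |\ip{\psi_q}{\xi_p}|, \label{eqn:moduli} \\
\ip{x \wedge \psi_p}{\kappa(y \otimes \psi_p)} &= 2\ip{x}{\xi_p}\ip{\psi_p}{y}, \label{eqn:contract} \\
\kappa\psi_p^2 &= \xi_p \wedge \psi_p. \label{eqn:wedge}
\end{align}
\end{Lemma}

\begin{proof}
Since $F\kappa F=-\kappa$, the map $K$ is skew by \eqref{eqn:K}. Thus $\tr(\Pi_pX_q)=-\tr(\Pi_qX_p)$, that is,
$$\ip{\psi_p}{\xi_q}\ip{\psi_q}{\psi_p}=-\ip{\psi_q}{\xi_p}\ip{\psi_p}{\psi_q}.$$
This gives \eqref{eqn:moduli} when $a_{pq} \neq 0$. When $a_{pq}=0$ it follows from \eqref{eqn:flex-2}.

Taking $A=\kb{y}{x}$ and $B=\Pi_p$ in \eqref{eqn:K} gives $\ip{x \otimes \psi_p}{\kappa(y \otimes \psi_p)}=\ip{x}{X_py}$. The range of $\kappa$ consists of antisymmetric tensors, so \eqref{eqn:contract} follows.

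In particular $\ip{\xi_p \wedge \psi_p}{\kappa\psi_p^2}=2\|\xi_p\|^2=\|\xi_p \wedge \psi_p\|^2$. By \eqref{eqn:design} and \eqref{eqn:K} we also have $\sum_p w_p\|\kappa\psi_p^2\|^2=2\|\kappa\|^2=2\sum_p w_p\|\xi_p\|^2$. Hence $\sum_p w_p\|\kappa\psi_p^2-\xi_p \wedge \psi_p\|^2=0$.
\end{proof}

\begin{Prop} \label{prop:speed}
The vectors $\xi_p$ all have the same length $\ell$. For every relation \eqref{eqn:relation},
\begin{equation} \label{eqn:transfer}
\sum_p c_pX_p=0, \qquad \sum_p c_p\Xi_p=\beta\ell^2 \, 1.
\end{equation}
\end{Prop}

\begin{proof}
The first identity is obtained by applying $K$ to \eqref{eqn:relation}. By \eqref{eqn:moduli}, every relation gives
\begin{equation} \label{eqn:test}
\tr\Big( \Pi_q\sum_p c_p\Xi_p \Big) = \sum_p c_p|\ip{\psi_p}{\xi_q}|^2=\beta\|\xi_q\|^2.
\end{equation}
Let $H=\sum_p w_p\Xi_p$ and $H'=\sum_p w_p\|\xi_p\|^2\Pi_p$. We compute $\tr_2(\kappa\kappa^{\ast})$ twice. From the definition of $\kappa$ and \eqref{eqn:reproduce},
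$$\tr_2(\kappa\kappa^{\ast})=\sum_{p,q} w_pw_q \, a_{pq} X_pX_q^{\ast}=\sum_q w_q \, K(\Pi_q+1)X_q^{\ast}=H.$$
On the other hand \eqref{eqn:design} and \eqref{eqn:wedge} give
\begin{equation} \label{eqn:kappa-kappa}
2\kappa\kappa^{\ast}=\sum_p w_p \, \kb{\xi_p \wedge \psi_p}{\xi_p \wedge \psi_p},
\end{equation}
so that $2\,\tr_2(\kappa\kappa^{\ast})=H+H'$. Thus $H=H'$. By \eqref{eqn:test} with $c_p=w_p$ we have $\tr(\Pi_qH)=(d+1)\|\xi_q\|^2$, and hence
$$(d+1)H=(d+1)H'=\sum_q w_q \, \tr(\Pi_qH)\Pi_q=H+\tr(H)1.$$
So $H$ is a scalar, and $\|\xi_q\|$ does not depend on $q$. The second identity in \eqref{eqn:transfer} now follows from \eqref{eqn:test}, since the $\Pi_q$ span $M_d$.
\end{proof}

\begin{Cor} \label{cor:small}
If a design has a relation with $\beta \neq 0$ in which fewer than $2d$ of the $c_p$ are non-zero, then all its flexes are trivial.
\end{Cor}

\begin{proof}
By Lemma \ref{lemma:D} it is enough to show that a normalised flex is zero. By \eqref{eqn:transfer}, on $V \oplus V$ we have
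$$\sum_p c_p \, \kb{\psi_p \oplus \xi_p}{\psi_p \oplus \xi_p}=\beta \, (1 \oplus \ell^2 1).$$
The left side has rank less than $2d$, so $\ell=0$.
\end{proof}

\section{Second order deformations of a design} \label{sect:second}

Suppose now that a design is not rigid, and take a smooth family $(\psi_p(t))$ as in Lemma \ref{lemma:curve}, with normalised flexes $\xi_p=\psi_p'$. The results of Section \ref{sect:first} hold for every $t$, and so may be differentiated. The common length $\ell(t)$ is never zero, so after a change of parameter we may assume that $\ell=1$. We write
$$s=d(d+1)=\sum_p w_p, \qquad \zeta_p=\xi_p \vee \psi_p=(\psi_p^2)'.$$
Then $\dim \mathrm{Sym}^2V=s/2$, and the identity $S\kappa=0$ reads
\begin{equation} \label{eqn:zeta}
\sum_p w_p \, \kb{\zeta_p}{\psi_p^2}=0.
\end{equation}

\subsection{A splitting of the symmetric square}

\begin{Prop} \label{prop:split}
Let $P$ be the orthogonal projection onto the span of the $\zeta_p$. Then $P$ has rank $d(d+1)/4$, and
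$$\kappa^{\ast}\kappa=4(S-P), \qquad (S-2P)\psi_p^2=\xi_p^2 \quad \text{for all } p.$$
\end{Prop}

\begin{proof}
\textbf{Step 1}: We show that $\kappa P=0$. Differentiating \eqref{eqn:wedge} gives
$$\kappa'\psi_p^2+\kappa\zeta_p=\xi_p' \wedge \psi_p.$$
Take the inner product with $\kappa\zeta_p=2\kappa(\xi_p \otimes \psi_p)$, multiply by $w_p$ and sum over $p$. The first term on the left contributes zero by \eqref{eqn:zeta}. The right side contributes zero by \eqref{eqn:contract}, as $\ip{\psi_p}{\xi_p}=0$. Hence $\sum_p w_p\|\kappa\zeta_p\|^2=0$.

\textbf{Step 2}: Consider the positive operator $Q=\sum_p w_p \, \Xi_p \otimes \Pi_p$. Since $\sum_p w_p\Xi_p=(d+1)1$ by \eqref{eqn:transfer}, Lemma \ref{lemma:bessel} gives $\|Q\|^2 \leq 2s$. The compressions of $Q$ to the symmetric and the antisymmetric tensors are
$$Q_+=\frac14\sum_p w_p \, \kb{\zeta_p}{\zeta_p}, \qquad Q_-=\frac12\kappa\kappa^{\ast},$$
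where we have used \eqref{eqn:kappa-kappa}. Both have trace $s/2$. Their ranks are $r_+=\mathrm{rank}\,P$ and $r_-=\mathrm{rank}\,\kappa$. As $\kappa=\kappa S$ and $\kappa P=0$, we have $r_++r_- \leq s/2$. By the Cauchy-Schwarz inequality,
$$2s \geq \|Q\|^2 \geq \|Q_+\|^2+\|Q_-\|^2 \geq \frac{s^2}{4}\left( \frac{1}{r_+}+\frac{1}{r_-} \right) \geq \frac{s^2}{r_++r_-} \geq 2s.$$
So equality holds throughout. Thus $r_+=r_-=s/4$, $Q=Q_++Q_-$, and each of $Q_{\pm}$ is twice a projection. In particular $Q_+=2P$. Also $\kappa^{\ast}\kappa$ is four times a projection of rank $s/4$ which lies under $S-P$, and so equals $4(S-P)$.

\textbf{Step 3}: The operator $U=S-2P$ restricts to a self-adjoint unitary on $\mathrm{Sym}^2V$, and $U\psi_p^2=\psi_p^2-Q\psi_p^2$ by Step 2. By \eqref{eqn:reproduce} we have the relation $\sum_q w_qa_{pq}\Pi_q-\Pi_p=1$, so \eqref{eqn:transfer} gives $\sum_q w_qa_{pq}\Xi_q=\Xi_p+1$. Hence for all $x \in V$,
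\begin{equation} \label{eqn:U-perp}
\ip{x \otimes \psi_p}{U\psi_p^2}=\ip{x}{\psi_p}-\ip{x}{(\Xi_p+1)\psi_p}=0.
\end{equation}
Differentiating \eqref{eqn:zeta} gives $\sum_p w_p\kb{\zeta_p'}{\psi_p^2}=-4Q_+=-8P$. Multiplying by $U$ and taking the trace, we get
$$\sum_p w_p\ip{U\psi_p^2}{\zeta_p'}=8\,\tr(P)=2s.$$
Here $\zeta_p'=\xi_p' \vee \psi_p+2\xi_p^2$, and the first summand is orthogonal to the symmetric tensor $U\psi_p^2$ by \eqref{eqn:U-perp}. Therefore $\sum_p w_p\ip{U\psi_p^2}{\xi_p^2}=\sum_p w_p$. Since $U\psi_p^2$ and $\xi_p^2$ are unit vectors, they are equal for every $p$.
\end{proof}

\begin{Prop} \label{prop:quarter}
For each index $q$ there is a set $R_q$ of indices such that every relation \eqref{eqn:relation} satisfies
$$\sum_{p \in R_q} c_p \, a_{pq}=\frac{\beta}{4}.$$
\end{Prop}

\begin{proof}
Fix $t$ and put $u_p=(\psi_p-i\xi_p)/\sqrt2$ and $v_p=(\psi_p+i\xi_p)/\sqrt2$, so that $\psi_p=(u_p+v_p)/\sqrt2$. By Proposition \ref{prop:split} and \eqref{eqn:wedge},
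\begin{align*}
u_p^2+v_p^2 &= \psi_p^2-\xi_p^2=2P\psi_p^2, & u_p^2-v_p^2 &= -i\zeta_p, \\
u_p \vee v_p &= \psi_p^2+\xi_p^2=2(S-P)\psi_p^2, & u_p \wedge v_p &= -i\kappa\psi_p^2.
\end{align*}
Thus $u_p^2$ and $v_p^2$ are in the range of $P$, whilst $u_p \vee v_p$ is in its kernel. From $\ip{u_p^2}{u_q \vee v_q}=0$ and $\ip{u_p \vee v_p}{v_q^2}=0$ we obtain
$$\ip{u_p}{v_q}\ip{u_p}{u_q}=0, \qquad \ip{u_p}{v_q}\ip{v_p}{v_q}=0.$$
Since $\kappa^{\ast}\kappa=4(S-P)$ we also have $\ip{u_p \wedge v_p}{u_q \wedge v_q}=\ip{u_p \vee v_p}{u_q \vee v_q}$, which says that
$$\ip{u_p}{v_q}\ip{v_p}{u_q}=0.$$
Let $R_q=\{ p : \ip{u_p}{v_q} \neq 0 \}$. For $p \in R_q$ the other three inner products vanish, so $\ip{\psi_p}{\psi_q}=\ip{u_p}{v_q}/2$ and $|\ip{u_p}{v_q}|^2=4a_{pq}$.

Now $2\kb{u_p}{u_p}=\Pi_p+\Xi_p-iX_p+iX_p^{\ast}$. Hence by \eqref{eqn:transfer} every relation gives $\sum_p c_p\kb{u_p}{u_p}=\beta1$. Evaluating this on the unit vector $v_q$ gives $4\sum_{p \in R_q}c_pa_{pq}=\beta$.
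\end{proof}

\subsection{Rigidity of designs}

The overlaps and the relations of the configurations $(\psi_p(t))$ are those of the design we started with. We can therefore collect our conclusions as conditions on that design.

\begin{Thm} \label{thm:designs}
A weighted complex projective 2-design in $\bbC^d$ is rigid in each of the following cases:
\begin{itemize}
\item[(i)] the identity is a linear combination of fewer than $2d$ of its projections;
\item[(ii)] $d \equiv 1$ or $2 \pmod 4$;
\item[(iii)] for some index $q$ there is no set $R$ of indices such that $\sum_{p \in R}c_pa_{pq}=\beta/4$ holds for all relations \eqref{eqn:relation}.
\end{itemize}
In case (i) every flex is trivial.
\end{Thm}

\begin{proof}
In case (i) we may take the coefficients to be real. Corollary \ref{cor:small} then applies to every configuration with the same overlaps, and rigidity follows from Lemma \ref{lemma:curve}. If a design is not rigid then $d(d+1)/4$ is an integer by Proposition \ref{prop:split}, so (ii) fails, and (iii) fails by Proposition \ref{prop:quarter}.
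\end{proof}

Case (i) covers every design which contains an orthonormal basis, and so applies to the designs constructed in \cite{RS} and \cite{BH}.

\begin{Rem} \label{rem:sharp}
In (i) one cannot replace ``fewer than $2d$'' by ``at most $2d$''. Let $e_a$, $a \in \bbZ_3$, be an orthonormal basis of $\bbC^3$, and for $z \in \bbT$ consider the 18 vectors
$$\psi_{a,\omega}=(e_a+\omega z \, e_{a+1})/\sqrt2, \qquad \omega^6=1.$$
The nine with $\omega^3=1$ and the nine with $\omega^3=-1$ are two members of the well-known family of equiangular designs in $\bbC^3$ \cite{Z}, so their union is a design. Its overlaps do not depend on $z$, but the invariant $\tr(\Pi_{0,1}\Pi_{1,1}\Pi_{2,1})=\overline{z}^3/8$ does. So the design is not rigid, although the six projections with $\omega=\pm1$ sum to twice the identity.
\end{Rem}

\begin{Rem} \label{rem:open}
We do not know whether a design which is not rigid exists in any dimension $d \neq 3$. For $d^2$ equiangular lines the only relations are the multiples of $\sum_p\Pi_p=d1$, and (iii) gives nothing beyond (ii). So Theorem \ref{thm:designs} does not rule out continuous families of $d^2$ equiangular lines when $d \equiv 0,3 \pmod 4$.
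\end{Rem}

\section{Rigidity of equiangular tight frames} \label{sect:etf}

\subsection{Complementary pairs}

An ETF is a configuration $\mathcal{A}$ of $n \geq d$ vectors such that $\sum_j\Pi_j=(n/d)1$ and $a_{jk}=\alpha$ for all $j \neq k$. Necessarily $\alpha=(n-d)/(d(n-1))$, and any configuration in $V$ with these overlaps is again an ETF. Put $\lambda=1-\alpha$. The traceless matrices $\Pi_j-d^{-1}1$ sum to zero and have Gram matrix $\lambda(\delta_{jk}-1/n)$, which is $\lambda$ times a projection of rank $n-1$. Their span $\mathcal{S}_{\mathcal{A}}$ thus has dimension $n-1$. If $P_{\mathcal{A}}$ is the orthogonal projection of $M_d$ onto it, then
\begin{equation} \label{eqn:frame}
\frac{1}{\lambda}\sum_j \tr(\Pi_jB)\,\Pi_j=P_{\mathcal{A}}(B)+\frac{n-1}{d(d-1)}\,\tr(B)1.
\end{equation}

Two ETFs $\mathcal{A}$ and $\mathcal{B}$ in $V$, with $n$ and $m$ vectors, are \emph{mutually unbiased} if every overlap between a vector of $\mathcal{A}$ and a vector of $\mathcal{B}$ is $1/d$ (cf. \cite{BH, FMa}). This says that $\mathcal{S}_{\mathcal{A}} \perp \mathcal{S}_{\mathcal{B}}$, and so it forces $n+m \leq d^2+1$. We call the pair \emph{complementary} if $n+m=d^2+1$. In that case $P_{\mathcal{A}}+P_{\mathcal{B}}$ is the projection onto the traceless matrices, and the sum of the two equations \eqref{eqn:frame} is \eqref{eqn:reproduce}. So the union of a complementary pair is a design, each frame being weighted by its own value of $1/\lambda$.

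\begin{Thm} \label{thm:pairs}
For every $d$ there are only finitely many complementary pairs of ETFs in $\bbC^d$, up to equivalence.
\end{Thm}

\begin{proof}
There are finitely many choices of $(n,m)$, and each determines all the overlaps. So it is enough to show that the union of a complementary pair is rigid. Suppose it is not. Apply Proposition \ref{prop:quarter} to a vector $q$ of $\mathcal{A}$ and the relation $\sum_{p \in \mathcal{B}}\Pi_p=(m/d)1$. This gives $|R_q \cap \mathcal{B}|/d=m/(4d)$, so $4$ divides $m$. In the same way $4$ divides $n$. But $n+m=d^2+1$ is never divisible by $4$.
\end{proof}

\subsection{Frames with $d^2-d+1$ vectors}

From now on $\mathcal{A}$ is an ETF with $n=d^2-d+1$ vectors. The frames built from Singer difference sets are unbiased to the standard basis by construction. To treat an arbitrary frame of this size we first need to find such a basis.

\begin{Lemma} \label{lemma:basis}
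There is an orthonormal basis $e_1,\ldots,e_d$ of $V$ in which $\mathcal{S}_{\mathcal{A}}$ is the space of matrices with zero diagonal. This basis and $\mathcal{A}$ form a complementary pair.
\end{Lemma}

\begin{proof}
Let $\mathcal{W}$ be the orthogonal complement of $\mathcal{S}_{\mathcal{A}}$ in $M_d$. It contains $1$, is closed under adjoints and has dimension $d^2-(n-1)=d$. Let $b_1,\ldots,b_d$ be a Hermitian orthonormal basis of $\mathcal{W}$, let $E$ be the orthogonal projection onto $\mathcal{W}$, and put $\Theta=\sum_k b_k \otimes b_k$. As $n-1=d(d-1)$, equation \eqref{eqn:frame} is equivalent to
\begin{equation} \label{eqn:Theta}
\frac{1}{\lambda}\sum_j\Pi_j \otimes \Pi_j+\Theta=1+F.
\end{equation}
It follows that $F\Theta=\Theta$, and hence
$$E(B)=\tr_2(\Theta(1 \otimes B))=\tr_2(F\Theta(1 \otimes B))=\sum_k b_kBb_k.$$
In particular $\sum_k b_k^2=E(1)=1$. We now use the familiar fact that the fixed points of a unital channel commute with its Kraus operators \cite{Kr}. Explicitly, for Hermitian $b \in \mathcal{W}$,
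$$\sum_k\|[b_k,b]\|^2=2\,\tr(b^2)-2\,\tr(b\,E(b))=0.$$
So the $b_k$ commute, and are diagonal in some orthonormal basis. Since $\dim\mathcal{W}=d$, the space $\mathcal{W}$ consists of all the diagonal matrices. Each $\Pi_j-d^{-1}1$ therefore has zero diagonal, that is, $|\ip{e_a}{\psi_j}|^2=1/d$. Finally $n+d=d^2+1$.
\end{proof}

Writing $E_a=\kb{e_a}{e_a}$, we have $\Theta=\sum_a E_a \otimes E_a$. Linearising the equations which define an ETF gives \eqref{eqn:flex-1} together with $\sum_j\dot\Pi_j=0$. We call a solution a \emph{tight flex}.

\begin{Lemma} \label{lemma:extend}
Every tight flex of $\mathcal{A}$ extends to a flex of the design $\mathcal{A} \cup \{e_1,\ldots,e_d\}$.
\end{Lemma}

\begin{proof}
The $\Pi_j$ form a basis of $\mathcal{S}=\mathcal{S}_{\mathcal{A}} \oplus \bbC1$, and the orthogonal complement of $\mathcal{S}$ is the space $\mathcal{N}$ of traceless diagonal matrices. Define $D$ on $\mathcal{S}$ by $D(\Pi_j)=\dot\Pi_j$. Then $D(1)=0$, because the flex is tight. For $b \in \mathcal{N}$ let $D(b)$ be the element of $\mathcal{S}$ with $\tr(A\,D(b))=-\tr(D(A)\,b)$ for all $A \in \mathcal{S}$. By \eqref{eqn:flex-1} the resulting map $D$ on $M_d$ is skew, and it takes Hermitian matrices to Hermitian matrices. Put $\dot E_a=D(E_a)=D(E_a-d^{-1}1)$. This lies in $\mathcal{S}$, and $\tr(\dot E_a)=-\tr(D(1)E_a)=0$, so $\dot E_a$ has zero diagonal.

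We claim that $\dot E_a$ is tangent at $E_a$ to the rank one projections. Apply $D \otimes \mathrm{id}+\mathrm{id} \otimes D$ to \eqref{eqn:Theta}. The right side goes to zero, since $D(1)=0$, $D$ is skew, and $F=\sum b \otimes b$ where $b$ runs over a Hermitian orthonormal basis of $M_d$. Each $\Pi_j \otimes \Pi_j$ goes to
$$\kb{\xi_j \vee \psi_j}{\psi_j^2}+\kb{\psi_j^2}{\xi_j \vee \psi_j},$$
which is fixed by left multiplication by $F$. So the operator
$$T=\sum_k (\dot E_k \otimes E_k+E_k \otimes \dot E_k)$$
satisfies $FT=T$. For distinct indices $a,b,c$ this gives
$$\ip{e_b}{\dot E_ae_c}=\ip{e_a \otimes e_b}{T(e_a \otimes e_c)}=\ip{e_b \otimes e_a}{T(e_a \otimes e_c)}=0.$$
Thus $\dot E_a=\kb{\eta_a}{e_a}+\kb{e_a}{\eta_a}$, where $\eta_a=\dot E_ae_a \perp e_a$, as claimed.

The $\xi_j$ and the $\eta_a$ together satisfy \eqref{eqn:flex-1} because $D$ is skew. The only orthogonal pairs in the design are $e_a,e_b$ with $a \neq b$. For these, \eqref{eqn:flex-2} is the $(a,b)$ entry of the equation $\sum_k\dot E_k=D(1)=0$.
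\end{proof}

We can now prove our main theorem.

\begin{Thm} \label{thm:main}
Let $d \geq 2$ and $n=d^2-d+1$.
\begin{itemize}
\item[(i)] Every tight flex of an ETF of $n$ vectors in $\bbC^d$ is trivial.
\item[(ii)] There are only finitely many such ETFs up to equivalence, and their number is less than $7^{2dn}$.
\item[(iii)] Each of them is equivalent to one whose vectors have algebraic coordinates.
\end{itemize}
\end{Thm}

\begin{proof}
By Lemmas \ref{lemma:basis} and \ref{lemma:extend}, a tight flex extends to a flex of a design which has the relation $\sum_aE_a=1$. This relation has $d<2d$ terms, so the flex is trivial by Corollary \ref{cor:small}. This proves (i).

If there were infinitely many equivalence classes, Lemma \ref{lemma:curve} would give a smooth family of ETFs whose velocity is a non-trivial flex. Differentiating $\sum_j\Pi_j=(n/d)1$ shows that this flex is tight, contrary to (i).

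The ETFs form an algebraic subset $\mathcal{Y}$ of $V^n=\bbR^{2dn}$, defined by equations of degree at most $4$ with rational coefficients. The equivalence classes are the orbits of the compact connected group $U(d) \times \bbT^n$. As there are finitely many, they are the connected components of $\mathcal{Y}$, and each is open in $\mathcal{Y}$. By \cite[Theorem 2]{Mi}, a subset of $\bbR^N$ defined by equations of degree at most $k$ has at most $k(2k-1)^{N-1}$ components. This gives the bound in (ii). By the Tarski-Seidenberg principle \cite[Chapter 5]{BCR}, the points with algebraic coordinates are dense in any real algebraic set defined over $\bbQ$, and (iii) follows.
\end{proof}

\begin{Rem}
Let $G$ be the Gram matrix of the vectors. The Naimark complement $G \mapsto (n-d)^{-1}(nI-dG)$ is a bijection between the equivalence classes of ETFs of $n$ vectors in $\bbC^d$ and those in $\bbC^{n-d}$. So there are also only finitely many ETFs of $d^2-d+1$ vectors in dimension $(d-1)^2$.
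\end{Rem}

\section{Projective toric 2-designs} \label{sect:toric}

A projective toric 2-design \cite{IMEG} is a finitely supported probability measure $\mu$ on $\bbT^d/\bbT$ which gives each monomial $x_ax_b\overline{x_c}\,\overline{x_e}$ the same integral as the Haar measure does. Equivalently, the $d^2-d+1$ functions $1$ and $x_a\overline{x_b}$, $a \neq b$, are orthonormal in $L^2(\mu)$. The support of $\mu$ therefore has at least $d^2-d+1$ points. This bound is attained when $d-1$ is a prime power, and a design which attains it has equal weights \cite{IMEG}. Any translate of a toric design is again a toric design.

\begin{Thm} \label{thm:toric}
For every $d$ there are only finitely many projective toric 2-designs on $\bbT^d/\bbT$ with $d^2-d+1$ points, up to translation.
\end{Thm}

\begin{proof}
Let $f$ run over the functions above and $x$ over the support of $\mu$. The matrix with entries $\mu(x)^{1/2}f(x)$ is square, and hence unitary. For distinct points $x,y$ of the support this gives
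$$0=1+\sum_{a \neq b}\overline{x_a}x_b \, y_a\overline{y_b}=1+|\ip{x}{y}|^2-d.$$
So the unit vectors $x/\sqrt{d}$ have overlaps $(d-1)/d^2$, which is the value of $\alpha$ for $n=d^2-d+1$. They therefore form an ETF $\mathcal{A}$. It is unbiased to the standard basis, so by a count of dimensions the orthogonal complement of $\mathcal{S}_{\mathcal{A}}$ is the algebra of diagonal matrices. A unitary which carries one such frame to another normalises this algebra, and so is the product of a diagonal matrix and a permutation matrix. Diagonal unitaries act on $\bbT^d/\bbT$ by translations. Hence each equivalence class of ETFs accounts for at most $d!$ toric designs up to translation, and the result follows from Theorem \ref{thm:main}.
\end{proof}

\end{document}
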